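\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of $BMO$ Vorticity Strong Ill-Posedness\\ for the 2d Euler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shikh Khalil recently showed that the two dimensional incompressible Euler equation is strongly ill-posed for vorticity in $BMO$. We give a short, elementary proof of this theorem, with smooth compactly supported data. A Bahouri--Chemin cross strains a logarithmic bump placed along a line segment and presses it against an axis of odd symmetry. The only estimates needed are the conservation of area and of the maximum of the vorticity, and a Taylor expansion of the Biot--Savart kernel.
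\end{abstract}

\section{Introduction}

We consider the Euler equation for the vorticity $\omega$ of an ideal fluid in the plane,
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad
u(t,x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\omega(t,y)\,dy,
\end{equation}
where $(x_1,x_2)^\perp=(-x_2,x_1)$. Yudovich \cite{Y} proved that bounded, integrable vorticity gives a unique global solution. Vishik \cite{V} showed that uniqueness persists in a larger class, which allows vorticity of bounded mean oscillation ($BMO$). It is then natural to ask whether the $BMO$ norm of the data controls that of the solution, at least for a short time. Shikh Khalil \cite{SK} answered this in the negative. The purpose of this note is to give a simpler proof.

\subsection{Brief overview of related works}

Bourgain and Li \cite{BL} proved strong ill-posedness in critical Sobolev spaces by showing that a large deformation of the flow map leads to norm inflation. Elgindi and Jeong \cite{EJ} simplified the two dimensional case, using one odd-odd datum whose large scales strain its small scales. We follow the same general plan. The proof in \cite{SK}, like the one for Besov spaces in \cite{SK2}, works with H\"older data whose exponent $\alpha$ tends to zero. It derives a nonlinear leading order model from Elgindi's decomposition of the Biot--Savart law \cite{E}, studies the model through a Riccati inequality and an oscillatory integral, and then compares it with \eqref{Euler} in H\"older norms. None of these steps is needed here, and we use no result from \cite{SK,SK2}.

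Our source of strain is the vorticity $\operatorname{sgn}(x_1x_2)$ of Bahouri and Chemin \cite{BC}. Perturbations of this cross were used to obtain gradient growth by Denisov \cite{D}, Kiselev and \v{S}ver\'ak \cite{KS}, Zlato\v{s} \cite{Z}, and recently Chen and Zhang \cite{CZ}. Jeong \cite{J} used them to obtain loss of Sobolev regularity.

The effect of a change of variables on $BMO$ is also well understood. Reimann \cite{R} showed that preservation of $BMO$ is tied to quasiconformality. Bernicot and Keraani \cite{BK} showed that an area-preserving $K$-bi-Lipschitz map increases the $BMO$ norm by a factor of at most $C(1+\log K)$, and that the logarithm is sharp. We use an explicit function that attains this rate.

\subsection{Main result}

\begin{theorem*}[Norm inflation in $BMO$]
For all $\epsilon,T,M>0$ there is $\omega_0\in C_c^\infty(\R^2)$, supported in the unit ball, such that the unique solution of \eqref{Euler} with this initial vorticity satisfies
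$$
|\omega_0|_{BMO}=\epsilon\qquad\text{and}\qquad \sup_{0\le t\le T}|\omega(t)|_{BMO}\ge M.
$$
\end{theorem*}

Since $T$ and $M$ are arbitrary, this contains the main theorem of \cite{SK}, with any value of the constant $c$.

\begin{corollary*}[The main theorem of \cite{SK}]
Fix $c>0$. Let $\epsilon>0$, and let $0<\alpha<1$ be such that $T(\alpha)=c\alpha\log(c|\log\alpha|)$ is positive. Then there is a compactly supported initial vorticity $\omega_0$ whose unique solution satisfies
$$
|\omega_0|_{BMO}=\epsilon\qquad\text{and}\qquad
\sup_{0\le t\le T(\alpha)}|\omega(t)|_{BMO}\ge\log\big(c\log(c|\log\alpha|)\big).
$$
\end{corollary*}

\begin{remark}
The condition $T(\alpha)>0$ is exactly what is needed for the last expression to be defined. It holds for all small $\alpha$.
\end{remark}

\subsection{Sketch of the proof}

Let $\Gamma$ be the vertical segment $\{2\}\times[2,3]$. Up to smoothing and rescaling, the initial vorticity is odd in both variables and is given in the first quadrant by
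$$
\mathbf 1_{\{|x|<N\}}+\log^+\frac1{\operatorname{dist}(x,\Gamma)}.
$$
Its $BMO$ norm is bounded independently of $N$. The proof rests on two observations.

\medskip
\textbullet\ \textit{The cross is not weakened by its own flow.} Each quadrant is invariant, so for a time independent of $N$ the vorticity stays at least $1$ on the quarter disc of radius $N/2$. During this time it produces a strain of size $\log N$ near the origin. For any given $K$, the flow near $\Gamma$ therefore reaches the linear map $(x_1,x_2)\mapsto(Kx_1,x_2/K)$ in a time of order $\log K/\log N$. For large $N$, the rest of the velocity has no time to act.

\medskip
\textbullet\ \textit{The strain turns a thin set into a thick one.} The vorticity is at least $\log K$ on a $K^{-2}\times1$ rectangle along $\Gamma$. The linear map sends this rectangle to a square of side $1/K$, at distance $2/K$ from the horizontal axis. Across the axis lies the mirror image of the square, with the opposite sign. Hence the $BMO$ norm is at least of order $\log K$.

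\subsection{Notation}

We write $Q=(0,\infty)^2$, $B_r=\{|x|<r\}$, and $\log^+=\max(\log,0)$. The area of a set $E$ is $|E|$. A function is \emph{odd-odd} if it is odd in $x_1$ and odd in $x_2$. With $f_B$ the average of $f$ over a disc $B$, we set
$$
|f|_{BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|\,dx.
$$
This seminorm is invariant under translations, reflections and dilations.

\subsection{Organization}

Section \ref{Sec_Prelim} contains the velocity estimate, and Section \ref{Sec_Data} constructs the data. Section \ref{Sec_Est} proves the two observations above. In Section \ref{Sec_Main} we rescale and conclude.

\section{Preliminary Results}\label{Sec_Prelim}

The only result we quote is classical well-posedness \cite{W,Y,MB}. For $\omega_0\in C_c^\infty(\R^2)$, equation \eqref{Euler} has a global smooth solution, which is unique among solutions with $\omega\in L^\infty_t(L^1\cap L^\infty)$. The flow maps $\Phi_t$ of $u$ are area-preserving diffeomorphisms, and $\omega(t,\Phi_t(x))=\omega_0(x)$.

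If $\omega_0$ is odd-odd, then so is $\omega(t)$, by uniqueness. In that case $u_j$ vanishes on $\{x_j=0\}$ for $j=1,2$, so $\Phi_t(Q)=Q$.

Part (b) of the next lemma is a weak form of the Key Lemma of \cite{KS}; see also \cite{Z,Erem}. We include the proof.

\begin{lemma}\label{Velocity}
Let $\omega$ be compactly supported with $|\omega|\le L$, and let $u$ be its velocity.
\begin{enumerate}
\item[(a)] If $\omega$ vanishes outside a set of area $\pi\rho^2$, then $|u|\le L\rho$ on $\R^2$.
\item[(b)] If $\omega$ is odd-odd and $R>0$, then for $|x|\le R$,
\begin{equation}\label{Strain}
|u(x)-\lambda\,(x_1,-x_2)|\le 3LR,\qquad\text{where}\quad
\lambda=\frac4\pi\int_{Q\setminus B_{2R}}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Among sets of area $\pi\rho^2$, the integral of $|x-y|^{-1}$ in $y$ is largest on the disc centered at $x$, where it equals $2\pi\rho$. This gives (a).

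For (b), the vorticity in $B_{2R}$ contributes at most $2LR$ to $|u|$, by (a). Viewing $x$ and $y$ as complex numbers, the velocity $v$ of the remaining vorticity is
$$
v_1-iv_2=\frac1{2\pi i}\int_{|y|\ge2R}\frac{\omega(y)}{x-y}\,dy
=\frac1{2\pi i}\int_{|y|\ge2R}\Big(-\frac1y-\frac{x}{y^2}+\frac{x^2}{y^2(x-y)}\Big)\omega(y)\,dy.
$$
The first term integrates to zero, since $\omega(-y)=\omega(y)$. For the second, $y^{-2}=(y_1^2-y_2^2-2iy_1y_2)/|y|^4$ and oddness give $\int_{|y|\ge2R}y^{-2}\omega\,dy=-2\pi i\lambda$. So this term contributes $\lambda x$ to $v_1-iv_2$, that is, $\lambda(x_1,-x_2)$ to $v$. In the third term $|x-y|\ge|y|/2$, so it contributes at most
\[
\frac L{2\pi}\int_{|y|\ge2R}\frac{2R^2}{|y|^3}\,dy=LR.\qedhere
\]
\end{proof}

\section{A $BMO$ Function and the Initial Data}\label{Sec_Data}

Let $d(x)$ be the distance from $x$ to $\Gamma=\{2\}\times[2,3]$, and let $f=\log^+(1/d)$. The following bound is a variant of the standard fact that $\log|x|\in BMO$.

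\begin{lemma}\label{Bump}
We have $|f|_{BMO}\le5$.
\end{lemma}

\begin{proof}
Let $B$ be a disc of radius $r$. For $x,y\in B$ we have $d(y)\le d(x)+2r$ and $d(x)\ge|x_1-2|$. Hence, almost everywhere,
$$
f(x)-f(y)\le\log^+\frac{d(y)}{d(x)}\le\log\Big(1+\frac{2r}{|x_1-2|}\Big).
$$
Averaging in $y$ gives the same bound for $(f(x)-f_B)^+$. Enclose $B$ in a square of side $2r$ parallel to the axes. The integral of the bound over this square is largest when the square is centered on the line $x_1=2$. Since $f-f_B$ has mean zero on $B$,
\[
\frac1{|B|}\int_B|f-f_B|=\frac2{|B|}\int_B(f-f_B)^+
\le\frac{4r}{\pi r^2}\int_{-r}^{r}\log\Big(1+\frac{2r}{|s|}\Big)ds=\frac8\pi\log\frac{27}4<5.\qedhere
\]
\end{proof}

The data depend on two parameters, $K\ge2$ and $N\ge20K$. We set
$$
\delta=K^{-2},\qquad R=5K,\qquad S=[2,2+\delta]\times[2,3].
$$

\noindent\textbf{The bump.} Let $g=f*\varphi_\delta$, where $\varphi_\delta$ is the standard nonnegative mollifier supported in $\overline{B_\delta}$. Then $g\ge0$ and $g\in C_c^\infty(Q\cap B_6)$. As $g$ is an average of translates of $f$, we have $|g|_{BMO}\le5$. Every point within distance $\delta$ of $S$ has $d\le2\delta$, so
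\begin{equation}\label{Height}
g\ge\log\frac1{2\delta}\ge\log K\quad\text{on }S.
\end{equation}

\noindent\textbf{The cross.} Choose $h\in C_c^\infty(Q\cap B_N)$ with $0\le h\le1$, such that $h=1$ on $Q\cap B_N$ outside a set of area at most $1$. Clearly $|h|_{BMO}\le1$.

\medskip
Let $\omega_0\in C_c^\infty(B_N)$ be the odd-odd function equal to $g+h$ on $Q$. It is a signed sum of four reflections of $g+h$ with disjoint supports, so
\begin{equation}\label{DataBounds}
|\omega_0|_{BMO}\le24,\qquad |\omega_0|\le L:=1+|g|_{L^\infty}.
\end{equation}
Note that $\delta$, $R$ and $L$ depend on $K$ but \emph{not on $N$}.

\begin{remark}
A radial logarithmic profile, such as those in \cite{SK}, could not replace $f$ in our argument. Indeed, $\log(a^2x_1^2+b^2x_2^2)^{1/2}$ differs from $\max(\log|ax_1|,\log|bx_2|)$ by at most $\log2$, so its $BMO$ norm is bounded independently of $a,b>0$. Thus Lipschitz functions of $\log|x|$ stay bounded in $BMO$ under every linear strain. This is the reason for using a segment.
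\end{remark}

\section{Main Estimates}\label{Sec_Est}

Let $\omega(t)$ be the solution with data $\omega_0$. It is odd-odd, nonnegative on $Q$, and bounded by $L$. Let $\lambda(t)\ge0$ be the number associated with $\omega(t)$ and $R$ in \eqref{Strain}; it is continuous in $t$. We first show that $\lambda(t)$ stays large. The use of area preservation to discard the set where $h<1$ comes from \cite{KS,Z}.

\begin{proposition}\label{LargeStrain}
For $0\le t\le\frac1{2L}$ we have $\lambda(t)\ge\frac2\pi\log\frac N{4R}-1$.
\end{proposition}

\begin{proof}
The vorticity vanishes outside $\Phi_t(B_N)$, which has area $\pi N^2$. By Lemma \ref{Velocity}(a), $|u|\le LN$, so no particle moves farther than $N/2$ by time $\frac1{2L}$. Since $Q$ is invariant, every particle in $Q\cap B_{N/2}$ at time $t$ started in $Q\cap B_N$. Hence $\omega(t)\ge1$ on $Q\cap B_{N/2}$ outside a set of area at most $1$. The weight $\frac4\pi y_1y_2|y|^{-4}$ lies between $0$ and $1$ on $Q\setminus B_{2R}$, and $\omega(t)\ge0$ there. Therefore
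\[
\lambda(t)\ge\frac4\pi\int_{2R}^{N/2}\int_0^{\pi/2}\cos\theta\sin\theta\,d\theta\,\frac{dr}r-1=\frac2\pi\log\frac N{4R}-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{Growth}
Let $K\ge2$ and $T>0$. If $N$ is large enough, there is a time $0<\tau\le T$ such that
$$
|\omega(\tau)|_{BMO}\ge\frac{\log K}{16\pi}.
$$
\end{proposition}

\begin{proof}
Let $b(t)=\int_0^t\lambda(s)\,ds$ and $t_*=\min\{T,\frac{\delta}{3KLR}\}$. The time $t_*$ is at most $\frac1{2L}$ and does not depend on $N$. By Proposition \ref{LargeStrain}, if $N$ is large enough there is $0<\tau\le t_*$ with $b(\tau)=\log K$. Set
$$
A(t)=\begin{pmatrix}e^{b(t)}&0\\0&e^{-b(t)}\end{pmatrix}.
$$
Since $b$ is nondecreasing, $A(t)$ and $A(t)^{-1}$ have norm at most $K$ on $[0,\tau]$.

\medskip
\noindent\textbf{The flow is almost linear on $S$.} Fix $x\in S$, so that $|x|\le\frac{15}4$. Write $X(t)=\Phi_t(x)$ and $Y(t)=A(t)^{-1}X(t)$. Then $Y(0)=x$ and
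$$
Y'(t)=A(t)^{-1}\big(u(t,X)-\lambda(t)(X_1,-X_2)\big).
$$
As long as $t\le\tau$ and $X$ has remained in $B_R$, Lemma \ref{Velocity}(b) gives
\begin{equation}\label{Linear}
|Y(t)-x|\le3KLR\,t\le\delta.
\end{equation}
This in turn gives $|X(t)|\le K(|x|+\delta)\le4K<R$. By continuity, $X$ cannot reach $\partial B_R$ on $[0,\tau]$, so \eqref{Linear} holds at $t=\tau$.

\medskip
\noindent\textbf{The oscillation at time $\tau$.} We have $X(\tau)=(KY_1(\tau),Y_2(\tau)/K)$, so \eqref{Linear} yields
$$
|X_1(\tau)-2K|\le2K\delta=\frac2K,\qquad |X_2(\tau)|\le\frac{3+\delta}K\le\frac{13}{4K}.
$$
Thus $\Phi_\tau(S)$ lies in the disc $D$ with center $(2K,0)$ and radius $4/K$. Its area is $|D|=16\pi\delta=16\pi|S|$. Because $\omega(\tau)$ is odd in $x_2$, its average over $D$ is zero. By area preservation and \eqref{Height},
\[
|\omega(\tau)|_{BMO}\ge\frac1{|D|}\int_D|\omega(\tau)|\ge\frac1{|D|}\int_{\Phi_\tau(S)}\omega(\tau)
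=\frac1{|D|}\int_S\omega_0\ge\frac{\log K}{16\pi}.\qedhere
\]
\end{proof}

\section{Main Result}\label{Sec_Main}

\begin{proof}[Proof of the Theorem]
Choose $K\ge2$ so that $\frac\epsilon{24}\cdot\frac{\log K}{16\pi}\ge M$. Apply Proposition \ref{Growth} with $\epsilon T/24$ in place of $T$, and let $N$, $\omega$ and $\tau$ be as given there. Set $\mu=\epsilon/|\omega_0|_{BMO}$. By \eqref{DataBounds}, $\mu\ge\epsilon/24$. The function
$$
\tilde\omega(t,x)=\mu\,\omega(\mu t,Nx)
$$
also solves \eqref{Euler}. Its initial value belongs to $C_c^\infty(B_1)$ and has $BMO$ norm exactly $\epsilon$. At the time $\tau/\mu\le T$,
\[
|\tilde\omega(\tau/\mu)|_{BMO}=\mu\,|\omega(\tau)|_{BMO}\ge\frac\epsilon{24}\cdot\frac{\log K}{16\pi}\ge M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply the Theorem with $T=T(\alpha)$ and $M=\max\{1,\log(c\log(c|\log\alpha|))\}$.
\end{proof}

\end{document}
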